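# Dynamic propagators of a Short-Range Spin Glass in the whole critical region

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the quadratic theory of the dynamic fluctuations of the soft-spin Edwards-Anderson model throughout the critical region: on both sides of $T_c$, in a field, at any momentum, and out of equilibrium. First we show, by power counting to all orders in the quartic coupling, that the critical dynamics reduces to a quadratic operator equation with an equal-time constraint. We then express all the four-time propagators, for any history of temperature and field, through the inverse of one scalar kernel. In equilibrium we invert this kernel exactly, and the propagators become elementary functions of momentum and frequencies. Finally we obtain the four-point susceptibility $\chi_4(t)$, a universal critical amplitude, and the scaling function of the overlap correlations after a quench.

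## 1 Introduction

The critical dynamics of Spin Glasses (SG) in the Mean Field (MF) limit goes back to Sompolinsky and Zippelius [1], who found that the autocorrelation of soft spins decays as $t^{-1/2}$ at $T_c$. Recent works treat hard spins [2] and the finite-size scaling limit of the infinite-range model [3].

For a short-range system one also needs the propagators of the two-time order parameter, which depend on a momentum and four times. They were computed for completely separated times in [4], and with a factorized four-spin vertex in [5]. Ranieri [6] obtained their connected part at $T=T_c$, in equilibrium and in zero field, by resumming a series in the quartic coupling $g$. That calculation checks the lowest loops of the local vertices, assumes that the others are negligible, and leaves two scaling functions $F_1,F_2$ unevaluated. The subsequent one-loop study [7] avoided these functions through a regularity hypothesis.

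Four-time functions at low temperature or after a quench have been computed for spherical models at zero momentum [8, 9]. The short-range problem below $T_c$ is left open in [8], and we know of no later solution.

In this work we go beyond these results in three ways.

1. We control the local vertices to all orders in $g$, and sum the effective quartic coupling exactly.
2. We find all the equilibrium propagators in closed form, for any reduced temperature and field, eqs. (14), (17) and (19). At $T_c$ this determines $F_1$ and $F_2$, and shows that $F_2$ has a logarithmic singularity missed in [6].
3. We extend the solution to time-dependent temperature and field. There the connected part requires only a scalar Volterra equation, and the zero-field overlap correlation after a quench is explicit.

The first step is a diagrammatic derivation, and we do not prove that the series converges. To use it at strong coupling one assumes, as in [1], that no further slow mode arises outside perturbation theory. The solution of the resulting equations involves no further approximation.

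Several tools are borrowed. Superfields and their relation to statics are discussed in [10, 11]. A cubic Landau theory with an equal-time coupling was introduced for quantum SG in [12] and used in real time in [13]. The integrating factor of section 3 is that of the spherical model [14].

Section 2 defines the model. Section 3 derives and solves the critical MF equation. Section 4 gives the propagators and their consequences, and the conclusion states what remains open.

## 2 Definition of the model

We take

$$
\beta\mathcal H=-\beta\sum_{\langle ij\rangle}J_{ij}s_is_j+\sum_i\Big(\frac{r_0}{2}s_i^2+\frac g{4!}s_i^4-h\,\zeta_is_i\Big),\qquad g>0 ,
$$

with the dynamics

$$
\Gamma_0^{-1}\partial_ts_i=-\frac{\partial(\beta\mathcal H)}{\partial s_i}+\xi_i,\qquad \langle\xi_i(t)\xi_j(t')\rangle=\frac{2}{\Gamma_0}\delta_{ij}\delta(t-t').
$$

The $J_{ij}$ and $\zeta_i$ are centred quenched Gaussian variables with variances $K_{ij}$ and $1$, and $\sum_jK_{ij}=1$. In Fourier space we write $K=1-\kappa$, with $\kappa\simeq ck^2$. Both $\beta$ and $h$ may depend on time.

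It is convenient to collect the spin and the response field in $S(a)=s(t)+\eta\hat s(t)$. Here $a=(t,\eta)$, and $\eta$ is a commuting variable with $\eta^2=0$, $\int d\eta\,\eta=1$ and $\int d\eta=0$. The order parameter contains the correlation and the response:

$$
Q(a,b)=[\langle S(a)S(b)\rangle]=C(t,t')+\eta'R(t,t')+\eta R(t',t).
$$

The same components of any kernel $X$ will be called $X_C$ and $X_R$. Products written without arguments are operator products, with unit $\delta(a,b)=(\eta+\eta')\delta(t-t')$. The kinetic kernel $D$ has $D_R=\partial_t\delta(t-t')$ and $D_C=-2\delta(t-t')$.

We add a source $\frac12\sum_i\iint j_iS_iS_i$ to the dynamic functional and average over the disorder. The MF equation is then [1, 10]

$$
Q_i^{-1}=\Gamma_0^{-1}D+r_0+\Sigma[Q_i]-\beta\,(KQ)_i\,\beta-h\otimes h-j_i ,\tag{1}
$$

where $\Sigma$ is the sum of all skeleton self-energy graphs of the quartic vertex.

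The propagator $G(k;ab|cd)$ is the Fourier transform of the covariance of $S_i(a)S_i(b)$ and $S_l(c)S_l(d)$. In the quadratic approximation it is the linear response of (1):

$$
\delta Q(a,b)=\frac12\int dc\,dd\;G(k;ab|cd)\,j(c,d).\tag{2}
$$

This is the integral system of [6], with the exact local four-spin functions. The sixteen coefficients of $G$ in the $\eta$'s are the functions $G^{\alpha\beta\gamma\delta}$ of that paper. The one without any $\eta$ is the four-spin correlation $G^{2222}$.

## 3 Mean Field limit in the critical region, to all orders in $g$

We normalize the spins so that $\langle s^2\rangle=1$ at the transition, which gives $\beta_c=1$. The critical region is

$$
\beta-1,\ \kappa,\ h=O(\epsilon),\qquad t=O(\epsilon^{-2}),\qquad j=O(\epsilon^2),
$$

with $\epsilon\to0$ at fixed $g$. We count $\eta$ as a time. Then $\int da$ and $\delta(a,b)$ are of order one, and $D$ is of order $\epsilon^2$. A line $Q(a,b)$ that spans a time $\epsilon^{-2}$ is of order $\epsilon$, as the solution below confirms.

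Consider first a connected graph with $n$ vertices whose lines are short ranged and obey the fluctuation-dissipation theorem (FDT). Its term with $n$ factors $\eta$ vanishes by causality. Each term with $n-1$ factors is a response kernel, whose time integral equals the static graph with every line replaced by $C(t,t)$. This is the usual reduction of equilibrium dynamics to statics [10, 11]. On slow functions, each further missing $\eta$ and each time moment costs $\epsilon^2$. The graph therefore acts as its static value times $\delta(a_1,a_2)\cdots\delta(a_1,a_n)$, up to relative order $\epsilon^2$.

Slow perturbations also modulate the short-time part of $Q$. Iterating (1) expresses this modulation by graphs of the same kind, so the rule covers it too.

Now take any graph of $\Sigma$ and group its vertices into clusters that are close in time.

* **One cluster.** By the rule above, each line takes the value $Q(a,a)$. These contributions sum to $f(Q(a,a))\,\delta(a,b)$, where $f$ is the skeleton self-energy of the static one-site integral. In the correction of order $\epsilon^2$ the lines can be given their critical equilibrium values. The FDT then makes this correction equal to $-D\int_0^\infty\Sigma_C\,dt$.
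* **Several clusters.** Closing the two legs gives a two-particle irreducible vacuum graph. Every cut of this graph crosses an even number of lines, and never two. At least three lines of $\Sigma$ therefore join different clusters. The integrals over the positions of the clusters are of order one, so the contribution is $O(\epsilon^3)$. In particular $\Sigma_C=O(t^{-3/2})$, up to logarithms, and the integral above converges.
* **Intermediate separations.** At times $\lambda^{-2}$, with $\epsilon\ll\lambda\ll1$, the same counting gives $\lambda^3$. Expansion in the slower variables produces $\lambda^3$, $\lambda^2\epsilon$, $\lambda\epsilon^2$ and a remainder $\epsilon^3$. The first three are already included in the one-cluster terms. Summing the remainder over scales gives only logarithms.

At every order in $g$ we thus have, up to logarithms in the error,

$$
\Gamma_0^{-1}D+\Sigma[Q]=\gamma D+f\big(Q(a,a)\big)\,\delta(a,b)+O(\epsilon^3),\qquad \gamma=\Gamma_0^{-1}-\int_0^\infty\Sigma_C\,dt .\tag{3}
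$$

We choose the unit of time so that $\gamma=1$.

The function $f$ can be summed exactly. Let $V=rs^2/2+gs^4/4!$, and let $x$ and $v$ be the mean and the variance of $s^2$ under $e^{-V}$. Then $f(x)=1/x-r$ and $dx/dr=-v/2$, so that

$$
f'(x)=\frac2v-\frac1{x^2}>0\qquad\text{for all }g>0.\tag{4}
$$

To see the sign, integrate by parts to get $\langle sV'\rangle=1$ and $\langle s^3V'\rangle=3x$. The function $V'/s$ increases with $s^2$, so the two are positively correlated in the measure reweighted by $s^2/x$. This gives $\langle s^4\rangle<3x^2$, that is $v<2x^2$.

We now put $\beta^{1/2}Q\beta^{1/2}=1-M$. On slow functions,

$$(1-M)^{-1}+K(1-M)=2+\kappa M+M^2+O(\epsilon^3).$$

Equation (1) becomes

$$
\kappa M+M^2=D+\sigma-h\otimes h-j ,\tag{5}
$$

where $\sigma(a)=\beta^{-1}[r_0+f(Q(a,a))]-2$ is a multiplication operator.

The function $\sigma$ vanishes at the critical point. By (5) it is $O(\epsilon^2)$, so its first-order part $f'(1)[Q(a,a)-1]-2(\beta-1)$ must vanish. Since $f'\neq0$, this fixes

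$$
\beta Q(a,a)=1-\tau,\qquad \tau=(1-\beta)\,\frac{2+v}{2-v}.\tag{6}
$$

At separations short compared with $\epsilon^{-2}$, eq. (5) gives $M\simeq\sqrt D$. The FDT then gives $\beta C(t,t)-\beta C(t,t')\simeq 1-(\pi|t-t'|)^{-1/2}$. In the scaling variables, (6) is therefore the condition

$$
C(t,t')-\frac1{\sqrt{\pi|t-t'|}}\longrightarrow-\tau(t)\qquad(t'\to t).\tag{7}
$$

The coupling $g$ has disappeared, and $\sigma$ acts as the Lagrange multiplier of (7). The graphs beyond the Hartree approximation only fix $\gamma$, $v$ and $T_c$.

**Solution.** For $j=0$ the uniform solution of (5) is $M=\sqrt H$, with $H=D+\sigma-h\otimes h$. The useful object is

$$
E_y=e^{-yM}=\frac2\pi\int_0^\infty dp\;p\sin(py)\,(H+p^2)^{-1},\qquad y>0 .
$$

The kernel $(H+p^2)^{-1}$ belongs to a linear Langevin equation with rate $p^2+\sigma(t)$ and noise covariance $2\delta(t-t')+h(t)h(t')$. Define

$$U(t)=\exp\Big(2\int^t\sigma\Big),\qquad \psi_y(t)=\frac{y\,e^{-y^2/4t}}{\sqrt{4\pi t^3}}\,\theta(t).$$

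Integrating over $p$, we find the components of $E_y$:

$$
\begin{aligned}
R_y(t,t')&=\sqrt{U(t')/U(t)}\;\psi_y(t-t'),\\
C_y(t,t')&=\int^t\!du\int^{t'}\!du'\,\big[2\delta(u-u')+h(u)h(u')\big]\sqrt{\frac{U(u)U(u')}{U(t)U(t')}}\;\psi_y(t+t'-u-u').
\end{aligned}\tag{8}
$$

The autocorrelation is $C=\partial_yC_y|_{y=0}$. Its singular part comes from the term ${\rm erf}\big(y/2\sqrt{|t-t'|}\big)$ of $C_y$, which is constant in $y>0$ at $t=t'$. Thus (7) reads

$$
\partial_yC_y(t,t)\big|_{y=0^+}=-\tau(t),\tag{9}
$$

and this scalar equation determines $U$.

For $h=0$ the problem is linear. By (8) and (9), the function $W(y,t)=U(t)C_y(t,t)$ obeys

$$
\partial_tW=2\,\partial_y^2W,\qquad \big(\partial_y+\tau(t)\big)W\big|_{y=0}=0,\qquad U(t)=W(0,t).\tag{10}
$$

In equilibrium $\sigma=m^2$ is constant. With the Laplace variable $z=-i\omega$ and $\mu(z)=\sqrt{m^2+z}$, eqs. (8) and (9) give

$$
R_y(z)=e^{-y\mu(z)},\qquad
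C_y(t)=q\,y\,e^{-my}+\frac2\pi\int_0^\infty dp\,\frac{p\sin(py)}{p^2+m^2}\,e^{-(p^2+m^2)|t|},\tag{11}
$$

$$
m-q=\tau,\qquad 2mq=h^2 .\tag{12}
$$

Here $q$ is the Edwards-Anderson parameter.

Since $h^2=O(\epsilon^2)$, these states lie above the de Almeida-Thouless line, where $h^2\sim\epsilon^3$. By the zero-field state below $T_c$ we mean the limit $h/\epsilon\to0$ taken last, which gives $m=0$ and $q=-\tau$. Replica symmetry breaking matters only at $\kappa\sim\epsilon^2$ [15], outside the present scaling.

## 4 Fluctuations in short range spin glasses

### 4.1 The Propagators

We linearize (5) and (6), using $\delta Q=-\delta M$:

$$
\kappa\,\delta Q+M\,\delta Q+\delta Q\,M=j-\delta\sigma,\qquad \delta Q(a,a)=0 .
$$

The first equation is solved by

$$\delta Q=\int_0^\infty dy\,e^{-\kappa y}E_y(j-\delta\sigma)E_y ,$$

because its left side acts on the integrand as $-\partial_y$. This step needs neither stationarity nor the FDT. Let us define

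$$
\mathcal K(ab|cd)=\int_0^\infty dy\,e^{-\kappa y}E_y(a,c)E_y(b,d),\qquad P(a,b)=\mathcal K(aa|bb).\tag{13}
$$

The constraint becomes $(P\,\delta\sigma)(a)=\iint\mathcal K(aa|cd)\,j(c,d)$. Eliminating $\delta\sigma$ and comparing with (2), we obtain

$$
\boxed{\,G(k;ab|cd)=\mathcal K(ab|cd)+\mathcal K(ab|dc)-2\int de\,de'\;\mathcal K(ab|ee)\,P^{-1}(e,e')\,\mathcal K(e'e'|cd)\,}\tag{14}
$$

The variable $y$ measures the length of a path of bonds, and $e^{-\kappa y}\simeq K(k)^y$ is the random-walk weight of such paths.

The components of $P$ are

$$
\Pi\equiv P_R=2\int_0^\infty dy\,e^{-\kappa y}R_y(t,t')C_y(t,t'),\qquad P_C=\int_0^\infty dy\,e^{-\kappa y}C_y(t,t')^2 .
$$

Those of $P^{-1}$ are $\Pi^{-1}$ and $-\Pi^{-1}P_C(\Pi^T)^{-1}$, so only the retarded scalar kernel $\Pi$ has to be inverted.

At short separations $\Pi=\sqrt{2/[\pi(t-t')]}+O(1)$, with an expansion in powers of $\sqrt{t-t'}$. A half derivative therefore turns the inversion into a Volterra equation of the second kind, which has a unique solution. Equations (8), (9) and (14) give all sixteen propagators for any $\tau(t)$ and $h(t)$.

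### 4.2 Closed form in equilibrium

In equilibrium the component of $\mathcal K$ with two retarded lines is $[\kappa+\mu(z_1)+\mu(z_2)]^{-1}$. An advanced line follows from $z\to-z$. By (11), a correlation line follows from replacing the dependence $F(\mu(z))$ on that line with

$$
\frac{F(\mu(-z))-F(\mu(z))}{z}-2\pi q\,\delta(\omega)F'(m).\tag{15}
$$

In the same way

$$
P_C(\omega)=\frac{\Pi(-z)-\Pi(z)}z+2\pi w\,\delta(\omega),\qquad w=\frac{2q^2}{(\kappa+2m)^3}.\tag{16}
$$

It remains to compute $\Pi(z)$. Put $A^2=z+2m^2$ and $\rho=\sqrt{A^2+p^2}$. Inserting (11) and integrating over $t$ and $y$, we get

$$
\Pi(z)=\frac{2q}{(\kappa+m+\mu)^2}+\frac4\pi\int_0^\infty dp\,\frac{\rho^2-A^2}{(\rho^2-\mu^2)\,N(\rho)},\qquad N(\rho)=2\rho^2+2\kappa\rho+\kappa^2-A^2 .
$$

We evaluate this for real $z>\kappa^2$ and continue analytically. Let

$$\nu=\sqrt{2z+4m^2-\kappa^2},\qquad \vartheta=\arctan(\nu/\kappa),\qquad \alpha_0=\arctan(m/\mu).$$

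The integrand has simple poles at $\rho=-A\cos\alpha$, for $\alpha=\alpha_0$, $\pi-\alpha_0$ and $\vartheta\mp\pi/4$. Their residues sum to zero. The substitution $p=A\sinh u$ gives

$$
\int_0^\infty dp\,\Big(\frac1{\rho+A\cos\alpha}-\frac1\rho\Big)=-\alpha\cot\alpha .
$$

The four poles therefore contribute to the integral

$$
-\frac{m\alpha_0}{2N(-\mu)},\qquad-\frac{m(\pi-\alpha_0)}{2N(\mu)},\qquad \frac{(\vartheta\mp\pi/4)(A^2-\kappa^2)}{2\nu\,(z\mp\kappa\nu)} .
$$

Here $N(\pm\mu)=z+\kappa^2\pm2\kappa\mu$. The two pairs have the same common denominator,

$$N(\mu)N(-\mu)=z^2-\kappa^2\nu^2=(z-\kappa^2)^2-4m^2\kappa^2 .$$

Adding them, we find

$$
\boxed{\;\Pi=\frac{(z+2m^2-\kappa^2)\Big(\dfrac{4z}{\pi\nu}\arctan\dfrac\nu\kappa-\kappa\Big)-2m(z+\kappa^2)+\dfrac{8m\kappa\mu}{\pi}\arctan\dfrac\mu m}{(z-\kappa^2)^2-4m^2\kappa^2}+\frac{2q}{(\kappa+m+\mu)^2}\;}\tag{17}
$$

In Fourier space (14) contains no integral, so (15)-(17) make every propagator an elementary function. Two useful limits of (17) are

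$$
\Pi(0)=\frac{\kappa+2m+2q}{(\kappa+2m)^2},\qquad \Pi\big|_{\kappa=h=0}=\frac2z\Big(\sqrt{m^2+z/2}-\tau\Big).
$$

The resummation produces no spurious pole. The integrals of $e^{-\kappa y}\sin(py)\sin(p'y)$ and of $y\,e^{-(\kappa+m)y}\sin(py)$ over $y>0$ are positive. Hence $\Pi(t)$ is a positive mixture of decaying exponentials, and $\Pi(z)$ has no zero off the negative real axis.

At the critical point $m=q=0$, eq. (17) reduces to

$$
\Pi=\frac1{z-\kappa^2}\left[\frac{4z}{\pi\sqrt{2z-\kappa^2}}\arccos\frac\kappa{\sqrt{2z}}-\kappa\right].\tag{18}
$$

Written with the rule (15), $\Pi$ and $P_C$ are the integrals $I_1$ and $I_2$ of [6], up to constant factors and with $z=-2i\bar\omega/\Gamma_0$. The renormalized coupling of [6] is thus proportional to $1/\Pi$. The function $F_1$ is proportional to $(\kappa+\sqrt z)\,\Pi$, which equals $1$ at $z=0$ and $\sqrt2$ at $\kappa=0$.

For the second integral, (16) and (18) give at fixed $\kappa>0$

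$$
P_C(\omega)\simeq\frac4{\pi\kappa^3}\ln\frac{\kappa^2}{|\omega|}\qquad(\omega\to0).
$$

So $F_2$ does not have the finite low-frequency limit stated in [6]. The logarithm reflects the tail $P_C(t)\simeq2/(\pi\kappa^3t)$.

### 4.3 The four-spin function and its static limit

Let $b(t,t')=\int_0^\infty dy\,e^{-\kappa y}C_y(t)C_y(t')$. For two spins at times $t_1,t_2$ and $e=(t,\eta)$, write $\mathcal K(12|ee)=B_{12}(t)+\eta\Lambda_{12}(t)$, where

$$
B_{12}(t)=b(t_1-t,t_2-t),\qquad \Lambda_{12}(t)=\int_0^\infty dy\,e^{-\kappa y}\big[R_y(t_1-t)C_y(t_2-t)+(1\leftrightarrow2)\big].
$$

With $G_0=b(t_1-t_3,t_2-t_4)+b(t_1-t_4,t_2-t_3)$, eq. (14) gives

$$
G^{2222}=G_0-2\big[\Lambda_{12}\Pi^{-1}B_{34}+\Lambda_{34}\Pi^{-1}B_{12}-\Lambda_{12}\Pi^{-1}P_C(\Pi^T)^{-1}\Lambda_{34}\big].
$$

Let $\Theta$ be the kernel $\theta(t-t')$ and let $\Phi=\Pi^{-1}\Theta$, whose Laplace transform is $1/[z\Pi(z)]$. Put $\bar\Lambda_{12}(t)=\Lambda_{12}(t_1+t_2-t)$. The FDT gives

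$$B=w+\Theta(\Lambda-\bar\Lambda),\qquad P_C=w+\Theta(\Pi^T-\Pi),$$

where numbers stand for constant functions or kernels. Since $\Theta+\Theta^T$ is the constant kernel $1$,

$$\Pi^{-1}P_C(\Pi^T)^{-1}=\Phi+\Phi^T-\frac1{\Pi(0)}+\frac w{\Pi(0)^2}.$$

The terms $\Lambda\Phi\Lambda$ cancel. With $n_{12}=\int\Lambda_{12}\,dt/\Pi(0)$ we obtain, for every ordering of the four times,

$$
G^{2222}=G_0+2\big(\Lambda_{12}\Phi\bar\Lambda_{34}+\Lambda_{34}\Phi\bar\Lambda_{12}\big)-2\Pi(0)\,n_{12}n_{34}-2w\,(n_{12}+n_{34}-n_{12}n_{34}).\tag{19}
$$

To take the static limit, let any two times be either equal or infinitely far apart. Call $G_1,G_2,G_3$ the values when the two pairs share two times, one time or none. Put $L=\kappa+2m$ and $u=q/L^2$. Then $\Lambda$ has weight $u$ just before each time of its pair, and $\Phi(\infty)=1/\Pi(0)$. Equation (19) gives

$$
G_3=\frac{4q^2}{L(L+2q)^2},\qquad G_2=G_3+u-\frac{2u^2}{\Pi(0)},\qquad G_1=G_3+\Pi(0)-\frac{4u^2}{\Pi(0)} .
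$$

It follows that $G_1-2G_2+G_3=1/L$ and $G_1-4G_2+3G_3=1/(L+2q)$. These are the replicon and longitudinal propagators of the replica theory [15].

### 4.4 The long-range limit

For $h=0$ we compute $\chi_4(t)=G^{2222}(k=0;0,t,0,t)$. In the infinite-range model this is $N$ times the variance of $N^{-1}\sum_is_i(0)s_i(t)$.

Let $I(t)=\int_0^tC$. From (11) and Plancherel's identity,

$$b(t,t')=b(0,0)-I(|t|+|t'|),\qquad \Pi(t)=2C(2t).$$

For $q>0$ one also uses $\int_0^\infty y\,{\rm erfc}(y/2\sqrt t)\,dy=t$.

Since $\delta Q(a,a)=0$, we may subtract the pair $(t/2,t/2)$ from the pair $(0,t)$. This removes $b(0,0)$, which diverges for $T\le T_c$, and turns $G_0$ into $4I(t)-I(2t)$. The subtracted $\Lambda$ at time $t-r$ vanishes outside $0<r<t$. Inside this interval it equals $C(t)-\Pi(r-t/2)$, with $\Pi$ zero at negative arguments. Using $\Phi\Pi=\Theta$, we get

$$
\Lambda\Phi\bar\Lambda=C(t)^2\int_0^t(t-r)\Phi(r)\,dr-tC(t),\qquad \int\Lambda=tC(t)-I(t).
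$$

As $\kappa\to0$ we have $1/\Pi(0)\to2m$ and $w/\Pi(0)^2\to0$. Therefore, on both sides of $T_c$,

$$
\chi_4(t)=4I(t)-I(2t)-4tC(t)+4C(t)^2\int_0^t(t-r)\Phi(r)\,dr-4m\big[I(t)-tC(t)\big]^2 .\tag{20}
$$

For $T>T_c$ one has $\Phi(t)=2\tau+C(2t)$, and $\chi_4$ tends to the static susceptibility $1/2\tau$. For $T<T_c$ one has $\Phi(z)=1/(\sqrt{2z}+2q)$. The terms of order $qt$ cancel, and $\chi_4\simeq(8-4\sqrt2)\sqrt{t/\pi}$ at large times.

At $T_c$ we have $C=(\pi t)^{-1/2}$ and $\Phi=(2\pi t)^{-1/2}$. Equation (20) then gives a number independent of $g$ and of the unit of time:

$$
\chi_4(t)\,C(t)=\frac{4-2\sqrt2}\pi+\frac{8\sqrt2}{3\pi^2}=0.755\ldots\tag{21}
$$

The algebra leading to (20) can be tested on free Brownian motion on a sphere of large dimension, which has the same constraint. There $C=e^{-t}$, $\Pi(z)=2/(z+2)$ and $\Phi(z)=1/z+1/2$, and $4m$ is replaced by $2/\Pi(0)=2$. Equation (20) gives $1-(1+2t)e^{-2t}$. Itô's formula gives directly $2\int_0^te^{-2(t-r)}(1-e^{-2r})\,dr$, which is the same function.

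### 4.5 Growth of correlations after a quench

Simulations measure the correlation of the local overlap between two copies with the same couplings [16]. To compute it we add a copy label to $a$. For $h=0$, $E_y$ is diagonal in this label, so the last term of (14) vanishes when $a$ and $b$ belong to different copies. The overlap structure factor is therefore

$$
\chi_{SG}(k,t)=\int_0^\infty dy\;e^{-\kappa y}\left[\frac{W(y,t)}{W(0,t)}\right]^2\tag{22}
$$

for any history $\tau(t)$, with $W$ given by (10).

In a quench from $\tau_0$ to $\tau$ at $t=0$, the initial profile is $e^{-\tau_0y}$. It concentrates at $y=0$ as $\tau_0\to\infty$. The Laplace transform of $W$ is then proportional to $e^{-y\sqrt{z/2}}/(\sqrt{z/2}-\tau)$, so that

$$
W\propto\frac{e^{-y^2/8t}}{\sqrt{2\pi t}}+\tau\,e^{2\tau^2t-\tau y}\,{\rm erfc}\Big(\frac y{\sqrt{8t}}-\tau\sqrt{2t}\Big).\tag{23}
$$

At $\tau=0$ this gives $U\propto t^{-1/2}$. By (8) the response to an initial field decays as $t^{-5/4}$, the exponent found in [16]. Equation (22) becomes

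$$
\chi_{SG}(k,t)=\sqrt{\pi t}\;e^{c^2k^4t}\,{\rm erfc}\big(ck^2\sqrt t\big).\tag{24}
$$

In real space this is

$$\int_0^\infty dy\,(4\pi cy)^{-d/2}\exp\Big(-\frac{x^2}{4cy}-\frac{y^2}{4t}\Big).$$

With $\ell=(4c^2t)^{1/4}$, it behaves as $x^{2-d}$ for $x\ll\ell$. For $x\gg\ell$ the saddle point $y^3=x^2t/2c$ gives the leading decay $\exp[-\frac34(x/\ell)^{4/3}]$. The stretching exponent, a fit parameter in [16], is thus asymptotically $4/3$ in the quadratic theory.

Finally, (24) gives $\chi_{SG}(0,t)=\sqrt{\pi t}$. The number (21) is therefore also the ratio between the equilibrium $\chi_4(t)$ and the SG susceptibility a time $t$ after a critical quench.

## 5 Conclusion

To all orders in $g$, the local interaction enters the critical dynamics only through $T_c$ and the units of spin, time and temperature. The quadratic fluctuations are given by (14) in and out of equilibrium. In equilibrium they are elementary functions for every momentum, reduced temperature and field. They contain the result of [6] as the case $\tau=h=0$, and their static limit agrees with the replica theory.

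The hard-spin limit $v\to0$ is regular in (6). Under the assumption stated in the introduction it leaves the propagators unchanged. This suggests that the disagreement between [6] and [5] comes from the factorized vertex used in [5].

We have not computed loop corrections in the cubic interaction, and we make no claim about exponents below six dimensions or about aging at times much longer than $\tau^{-2}$ at fixed $\tau<0$. Equation (5) has a single nonlinear term, so together with (14) it supplies the Feynman rules for a loop expansion in the critical region, including after a quench.

## References

[1] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982).

[2] G. Szamel, arXiv:2611.04078.

[3] OpenAI, *Functional universality of critical SK autocorrelations*, preprint (2026), github.com/openai/math.

[4] H. Sompolinsky and A. Zippelius, Phys. Rev. Lett. **50**, 1297 (1983).

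[5] A. Zippelius, Phys. Rev. B **29**, 2717 (1984).

[6] P. Ranieri, J. Phys. I France **6**, 807 (1996), cond-mat/9501027.

[7] G. Parisi and P. Ranieri, cond-mat/9701160.

[8] M. Campellone, G. Parisi and P. Ranieri, cond-mat/9709279.

[9] A. Annibale and P. Sollich, arXiv:0811.3168.

[10] J. Kurchan, J. Phys. I France **2**, 1333 (1992).

[11] G. Parisi and T. Rizzo, Phys. Rev. E **87**, 012101 (2013).

[12] N. Read, S. Sachdev and J. Ye, Phys. Rev. B **52**, 384 (1995).

[13] J. Lang, S. Sachdev and S. Diehl, arXiv:2406.05842.

[14] L. F. Cugliandolo and D. S. Dean, J. Phys. A **28**, 4213 (1995).

[15] C. De Dominicis, I. Kondor and T. Temesvári, *Beyond the Sherrington-Kirkpatrick Model*, cond-mat/9705215.

[16] G. Parisi, P. Ranieri, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, cond-mat/9702030.
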